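\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\ff}_\ell}
\newcommand{\Vbar}{\overline{V}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Nsq}{N_{\mathrm{sq}}}
\newcommand{\Poss}{\textup{\textsf{PossiblyNonsurjectivePrimes}}}
\newcommand{\Lik}{\textup{\textsf{LikelyNonsurjectivePrimes}}}

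\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algo}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{test}[thm]{Test}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Nonsurjective primes in genus $2$]{Determining the nonsurjective primes of a genus $2$ curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a genus $2$ curve over $\qq$ whose Jacobian has geometric endomorphism ring $\zz$, two algorithms of Banwait, Brumer, Kim, Klagsbrun, Mayle, Srinivasan and Vogt determine the primes $\ell$ at which the mod $\ell$ Galois representation is not surjective. We give a short proof that these algorithms are correct. It uses no machine computation and does not assume Serre's open image theorem. The main tools are the five-dimensional orthogonal representation of $\GSp_4(\ff_\ell)$ and a single element of inertia at $\ell$.
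\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the Jacobian of a smooth projective curve $C/\qq$ of genus $2$, and let $N$ be its conductor. We suppose that $C$ is \textsf{typical}, meaning that $\End(A_{\overline{\qq}})=\zz$. For each prime $\ell$, the action of the absolute Galois group $G_\qq$ on $A[\ell]$ respects the Weil pairing up to scalars, and so defines a representation
\[\rho_{A,\ell}\colon G_\qq\to\GSp_4(\ff_\ell).\]
The prime $\ell$ is called \textsf{surjective} or \textsf{nonsurjective} according as this map is onto or not.

Serre \cite{SeV} showed that only finitely many primes are nonsurjective. Dieulefait \cite{Di} found congruences on Frobenius polynomials that confine them to a computable finite set, subject to Serre's modularity conjecture, which is now a theorem. Lombardo \cite{Lo} used isogeny estimates to bound the semistable nonsurjective primes in terms of the Faltings height. Banwait, Brumer, Kim, Klagsbrun, Mayle, Srinivasan and Vogt \cite{BBK} refined Dieulefait's procedure and added a second algorithm that discards the surjective primes from its output. Our purpose is to give a simpler proof of their main theorem. The algorithms in it are theirs, and are recalled below with their original numbers.

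\begin{thm}[{\cite[Theorem 1.1]{BBK}}]\label{T:main}
Let $C/\qq$ be a typical curve of genus $2$.
\begin{enumerate}[\upshape (1)]
\item Algorithm~\ref{A:one} terminates, and every nonsurjective prime belongs to its output, the finite list $\Poss(C)$.
\item For every $B>0$, every nonsurjective prime belongs to the sublist $\Lik(C;B)$ returned by Algorithm~\ref{A:two}. For all large enough $B$, no other prime belongs to it.
\end{enumerate}
\end{thm}

We study the image of Galois through its action on the five-dimensional quadratic space $W$ of the classical isomorphism $\PGSp_4\simeq\SO_5$. The quantities computed by the algorithms have a direct meaning on $W$, and the proof becomes shorter in four places.

First, all the geometric subgroups other than the twisted cubic stabilizer are reducible on $W$, and the exceptional subgroups act by signed permutations. The three lists of invariants in Algorithm~\ref{A:two} are obtained in \cite{BBK} by computer enumeration from explicit $4\times4$ generators. Here they are read off from cycle types (Lemma~\ref{L:cycles}).

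Second, \cite{BBK} quotes from \cite{Di} the exclusion of the twisted cubic and exceptional subgroups at good primes $\ell>7$, which rests on a list of four possible shapes of inertia. We instead use one element of inertia whose eigenvalues on $W$ are, in effect, rotations through small angles (Lemma~\ref{L:tau}). A few inequalities then exclude these subgroups and control the ramification at $\ell$ of all the characters we need.

Third, the proofs of termination in \cite{BBK} assume Serre's theorem and treat the subalgorithms separately. Here the finiteness of the set of nonsurjective primes follows in a few lines from a theorem of Faltings, on whose work Serre's proof also relies. One conjugacy class then makes all the subalgorithms terminate.

Fourth, to see that a surjective prime is eventually discarded, \cite{BBK} uses density estimates, which depend on Shinoda's tables of conjugacy classes, a matrix count of Chavdarov, and a computer check for $\ell\le17$. For Theorem~\ref{T:main} it is enough to write down three polynomials.

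Like \cite{BBK}, we rely on Mitchell's classification, the theorems of Raynaud and Grothendieck on inertia, and the Khare--Wintenberger theorem. These are stated where they are needed. No result of \cite{BBK} or \cite{Di} is assumed. The conditional bounds and probability estimates of \cite{BBK} are separate theorems and are not treated here.

\begin{rem}
Several ideas below are borrowed. The congruences in Proposition~\ref{P:contains} are Dieulefait's, with the exponent $120$ introduced in \cite{BBK}, and the criterion in Proposition~\ref{P:criterion} is that of \cite{BBK}. Comparing tame characters by the size of their exponents goes back to Serre \cite{Se72}. The order bound in Lemma~\ref{L:tau} is close to Lombardo's lower bound $\ell-1$ for the size of the projective image, and Corollary~\ref{C:serre} is a qualitative version of his strategy \cite{Lo}.
\end{rem}

\subsection*{Outline of this paper}
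Section~\ref{S:prelim} contains the group theory and the facts about inertia. Parts (1) and (2) of Theorem~\ref{T:main} are proved in Sections~\ref{S:list} and~\ref{S:test} respectively.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Let $\ell$ be an odd prime, let $V$ be a four-dimensional symplectic space over $\ff_\ell$, and put $\Vbar=V\otimes\Fbar$. An element $g\in\GSp(V)$ with similitude factor $m$ has characteristic polynomial of the form
\begin{equation}\label{E:poly}
t^4-at^3+bt^2-mat+m^2=(t-\alpha)(t-\beta)(t-m/\alpha)(t-m/\beta).
\end{equation}
Having labelled the roots in this way, we set
\[u=\alpha\beta/m,\qquad v=\alpha/\beta,\qquad \iota(g)=(a^2/m,\ b/m).\]

In arithmetic statements $V=A[\ell]$. The similitude character of $\rho_{A,\ell}$ is the mod $\ell$ cyclotomic character $\cyc_\ell$, which is surjective. A prime $p$ is \textsf{good} if $p\nmid N$. By Weil, for such $p$ there is a polynomial
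\[P_p(t)=t^4-a_pt^3+b_pt^2-pa_pt+p^2\in\zz[t],\]
with complex roots of absolute value $\sqrt p$, that reduces to the characteristic polynomial of $\rho_{A,\ell}(\Frob_p)$ for every $\ell\ne p$. Finally, $\Nsq$ is the largest integer whose square divides $N$.

\subsection{Characteristic polynomials and the orthogonal representation}
We choose a basis of $V$ with Gram matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$.

\begin{lem}\label{L:realize}
Every triple $(a,b,m)\in\ff_\ell\times\ff_\ell\times\ff_\ell^\times$ arises from an element of $\GSp(V)$. If $\xi\in\Fbar^\times$ has order $\ell^2+1$, then some element of $\Sp(V)$ has irreducible characteristic polynomial with roots $\xi^{\pm1},\xi^{\pm\ell}$.
\end{lem}

\begin{proof}
Let $\Sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $M=\left(\begin{smallmatrix}a/2&y\\1&a/2\end{smallmatrix}\right)$, with $y$ chosen so that $\det M=b-2m$. As $\Sigma M$ is symmetric, $\left(\begin{smallmatrix}M&-m\Sigma\\ \Sigma&0\end{smallmatrix}\right)$ is a similitude with factor $m$. Its characteristic polynomial is $\det(t^2+m-tM)$, which is \eqref{E:poly}. For the second claim, $\xi^{\ell^2}=\xi^{-1}\neq\xi$. So $\xi$ has the four distinct conjugates $\xi^{\pm1},\xi^{\pm\ell}$, and its minimal polynomial has the form \eqref{E:poly} with $m=1$.
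\end{proof}

Let $W\subset\End(V)$ be the five-dimensional space of self-adjoint operators of trace zero. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, its elements are
\[w=\begin{pmatrix}M&xJ\\ yJ&M^{T}\end{pmatrix},\quad \tr M=0,\qquad\text{and they satisfy}\qquad w^2=-(\det M+xy).\]
Thus $w\mapsto w^2$ is a nondegenerate quadratic form on $W$, and orthogonal elements anticommute. Conjugation on $W$ gives the classical isomorphism $\PGSp(V)\simeq\SO(W)$, which carries $\PSp(V)$ to the subgroup $\Omega(W)$ of index two.

The map $w\mapsto\langle w\,\cdot,\cdot\rangle$ identifies $W\oplus\ff_\ell$ with $\bigwedge^2V^\vee$ twisted by the similitude character. Hence $g$ has eigenvalues $1,u^{\pm1},v^{\pm1}$ on $W$. Expanding \eqref{E:poly} gives
\begin{gather}
a=\beta(1+v)(1+u^{-1}),\label{E:trace}\\
\iota(g)=\bigl(\tfrac12\det(1+g\mid W),\ 1+\tr(g\mid W)\bigr).\label{E:iota}
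\end{gather}
Unless $W$ is mentioned, traces and characteristic polynomials refer to $V$.

\subsection{Maximal subgroups}
We use Mitchell's classification in its orthogonal form.

\begin{thm}[{Mitchell \cite{Mi}; see \cite[Tables 8.22 and 8.23]{BHR}}]\label{T:mitchell}
A maximal subgroup of $\SO(W)$ other than $\Omega(W)$ is either reducible on $W$ or one of the following.
\begin{enumerate}[\upshape (1)]
\item $\PGL_2(\ff_\ell)$, acting through $\Sym^4\otimes\det^{-2}$.
\item For $\ell\equiv\pm3\bmod8$, the group $G_{1920}$ of signed $5\times5$ permutation matrices of determinant $1$.
\item For $\ell\equiv\pm5\bmod12$, the group $G_{720}=S_6$, acting on the vectors of sum zero in $\ff_\ell^6$.
\item For $\ell=7$, the group $G_{5040}=S_7$, acting on the vectors of sum zero in $\ff_7^7$ modulo constant vectors.
\end{enumerate}
In \textup{(3)} and \textup{(4)} a permutation $\pi$ acts as $\sgn(\pi)\pi$.
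\end{thm}

The tables record these groups through their intersections with $\Omega(W)$, namely $\PSL_2(\ff_\ell)$, $2^4{:}A_5$, $A_6$ and $A_7$. We call (2)--(4) \textsf{exceptional}. The lists attached to them in \cite{BBK}, read modulo $\ell$, are
\begin{align*}
C_{1920}&=\{(16,6),(8,4),(4,2),(4,3),(2,1),(2,2),(1,1),(0,0),(0,\pm1),(0,\pm2)\},\\
C_{720}&=\{(16,6),(4,3),(1,0),(1,1),(3,2),(0,0),(0,1),(0,\pm2)\},\\
C_{5040}&=C_{720}\cup\{(0,-1),(5,3),(6,3)\}\qquad(\ell=7).
\end{align*}

\begin{lem}\label{L:cycles}
If $g$ lies in an exceptional group $G_*$, then $\iota(g)\in C_*$. In $G_{1920}$ and $G_{720}$, every eigenvalue on $W$ has order at most $8$.
\end{lem}

\begin{proof}
We apply \eqref{E:iota}. Suppose the underlying permutation has $c$ cycles, of which $c_1$ have length one.

View $g\in G_{1920}$ as an integer matrix. A cycle of length $k$ whose signs have product $\delta$ contributes $t^k-\delta$ to $\det(t-g\mid W)$, and so contributes a factor $1-(-1)^k\delta\in\{0,2\}$ to $\det(1+g\mid W)$. If no factor vanishes, the cycles of length one have $\delta=1$, and $\iota(g)=(2^{c-1},1+c_1)$. The seven partitions of $5$ give the first seven pairs of $C_{1920}$. If a factor vanishes, the real rotation $g$ has eigenvalues $1,-1,-1,e^{\pm i\theta}$, and $\iota(g)=(0,2\cos\theta)$ with $2\cos\theta\in\zz$. These are the other five pairs. A cycle of length $5$ has $\delta=\det g=1$, so all eigenvalues have order at most $8$.

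Now let $\pi\in S_n$, with $n=6$ or $7$, have cycle lengths $k_i$. Before the twist by the sign, its characteristic polynomial on $W$ is $\prod(t^{k_i}-1)/(t-1)^{n-5}$. It follows that
\[\iota(g)=\begin{cases}
(2^{c+4-n},\ c_1+6-n)&\text{if $\pi$ is even and all $k_i$ are odd},\\
(0,\ c_1+6-n)&\text{for other even $\pi$},\\
(\tfrac12\prod k_i,\ n-4-c_1)&\text{if $\pi$ is odd and $c=n-5$},\\
(0,\ n-4-c_1)&\text{for other odd $\pi$}.
\end{cases}\]
For $n=6$ the four lines give, in order,
\[\{(16,6),(4,3),(1,0),(1,1)\},\quad\{(0,2),(0,0)\},\quad\{(3,2)\},\quad\{(0,-2),(0,0),(0,1),(0,2)\}.\]
Adding a fixed point does not change the formula. For $n=7$ there remain the cycle types $7$, $3+2+2$, $5+2$ and $4+3$, which give $(\frac14,-1)\equiv(16,6)$, $(0,-1)$, $(5,3)$ and $(6,3)$. Finally, an eigenvalue in $G_{720}$ is $\sgn(\pi)$ times a $k_i$th root of unity. Since $5$-cycles are even, its order is at most $6$.
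\end{proof}

\begin{prop}\label{P:proper}
Let $G$ be a proper subgroup of $\GSp(V)$ with surjective similitude character. Then at least one of the following holds.
\begin{enumerate}[\upshape (a)]
\item $G$ is reducible on $V$.
\item There are an invertible nonscalar $j\in\End(V)$ and a character $\phi\colon G\to\{\pm1\}$ with $gjg^{-1}=\phi(g)j$ for all $g\in G$. Moreover $\tr g=0$ whenever $\phi(g)=-1$.
\item For each $g\in G$ we have $u,v\in\ff_{\ell^2}$, and either $u=v^{\pm2}$ or $v=u^{\pm2}$.
\item The image of $G$ in $\SO(W)$ lies in an exceptional group.
\end{enumerate}
\end{prop}

\begin{proof}
If $G$ mapped onto $\SO(W)$, it would contain the commutator subgroup $\Sp(V)$ of $\GSp(V)$, and hence be all of $\GSp(V)$. Its image is not in $\Omega(W)$ either, because some similitude factor is a nonsquare. So the image lies in one of the groups of Theorem~\ref{T:mitchell}. An element of $\PGL_2(\ff_\ell)$ has eigenvalues $1,z^{\pm1},z^{\pm2}$ on $W$ with $z\in\ff_{\ell^2}$, which gives (c). The exceptional groups give (d).

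Suppose that $W$ is reducible, and let $U$ be a nonzero stable subspace of least dimension. Since $U^\perp$ and $U\cap U^\perp$ are stable, $U$ has dimension at most $2$ and is totally isotropic or nondegenerate. Choose an orthogonal basis of $U$. If $U$ is totally isotropic, the basis elements are nilpotent and anticommute, so their common kernel in $V$ is nonzero. This kernel is proper and $G$-stable, which gives (a).

If $U$ is nondegenerate, let $j$ be the product of the basis elements, so that $j=w_1$ or $j=\frac12(w_1w_2-w_2w_1)$. Then $j$ is invertible of trace zero, hence nonscalar, and $gjg^{-1}=\det(g\mid U)\,j=\pm j$. When the sign is negative, $j^{-1}gj=-g$ and so $\tr g=0$. This gives (b).
\end{proof}

\subsection{The image of inertia}
In this subsection $\ell\ge11$ is a good prime. Write $I_p$ for an inertia group at $p$. The fundamental characters $\psi_n\colon I_\ell\to\ff_{\ell^n}^\times$ are surjective, and they satisfy $\psi_1=\cyc_\ell$ and $\psi_n=\psi_{12}^{(\ell^{12}-1)/(\ell^n-1)}$ for $n\mid12$; see \cite[\S1]{Se72}.

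\begin{thm}\label{T:inertia}\hfill
\begin{enumerate}[\upshape (1)]
\item \textup{(Raynaud \cite[Corollaire 3.4.4]{Ra})} Each Jordan--H\"older factor of $\Vbar$ as an $I_\ell$-module is a character $\psi_n^{d_0+d_1\ell+\dots+d_{n-1}\ell^{n-1}}$, with $n\le4$ and all $d_i\in\{0,1\}$.
\item \textup{(Grothendieck \cite[Th\'eor\`emes 3.6 and 4.3]{Gr})} For $p\ne\ell$, the characteristic polynomial of an element of $I_p$ on the Tate module $T_\ell A$ has integer coefficients, and its roots are roots of unity.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:tau}
There is $\tau\in I_\ell$ such that $\cyc_\ell(\tau)$ generates $\ff_\ell^\times$ and $\rho_{A,\ell}(\tau)$, with its eigenvalues suitably labelled, has the following properties.
\begin{enumerate}[\upshape (i)]
\item The order of $u$ is at least $\ell-1$, and $u\ne v^{\pm2}$, $v\neq u^{\pm2}$.
\item The trace is nonzero.
\item If a product of $h\le2$ eigenvalues equals $\cyc_\ell(\tau)^x$ with $0\le x\le\ell-2$, then $x\le h$.
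\end{enumerate}
\end{lem}

\begin{proof}
Choose $\tau$ so that $\zeta=\psi_{12}(\tau)$ generates $\ff_{\ell^{12}}^\times$, and put $K=1+\ell+\dots+\ell^{11}$. Then $\zeta$ has order $(\ell-1)K\ge10K$, and $m=\cyc_\ell(\tau)=\zeta^K$. Every $n\le4$ divides $12$, so by Theorem~\ref{T:inertia}(1) each eigenvalue is $\zeta^k$, where $k$ has twelve digits in base $\ell$, all $0$ or $1$. In particular $0\le k\le K$, which proves (iii).

Passing from $\zeta^k$ to $m/\zeta^k=\zeta^{K-k}$ exchanges the digits $0$ and $1$. We may therefore take $\alpha=\zeta^r$ and $\beta=\zeta^s$, where the digit of $\ell^{11}$ in both $r$ and $s$ is $0$. Then $0\le r,s<K/11$, so
\[u=\zeta^{-y},\quad v=\zeta^{z},\qquad\text{with}\quad \tfrac9{11}K<y\le K,\quad |z|<\tfrac1{11}K.\]
The bounds on $y$ show that $u$ has order at least $\ell-1$. The integers $y\pm2z$ and $2y\pm z$ lie strictly between $0$ and $3K$, which gives the rest of (i). Since $y,|z|<5K$, neither $u$ nor $v$ is $-1$, and (ii) follows from \eqref{E:trace}.
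\end{proof}

For a representation $X$ of $G_\qq$ over $\Fbar$, let $\cond(X)$ be its Artin conductor away from $\ell$. The exponent at $p\neq\ell$ is
\begin{equation}\label{E:cond}
\int_{-1}^\infty\codim X^{I_p^s}\,ds,
\end{equation}
where $I_p^s\subseteq I_p$ are the ramification groups in the upper numbering. We have $\cond(\Vbar)\mid N$, because reducing $T_\ell A$ modulo $\ell$ preserves the wild part of the conductor and cannot lower the dimension of the inertia invariants.

\begin{lem}\label{L:char}
Let $\eta\colon G_\qq\to\Fbar^\times$ be a character that factors through $\rho_{A,\ell}$. Then $\eta=\epsilon\cyc_\ell^x$, where $\epsilon$ is a Dirichlet character modulo $\Nsq$ and $0\le x\le\ell-2$. If $\eta=\det X$ for a subrepresentation $X\subset\Vbar$ of dimension at most $2$, then $x\le\dim X$ and $\epsilon^{120}=1$.
\end{lem}

\begin{proof}
As $\eta$ has order prime to $\ell$, the Kronecker--Weber theorem gives $\eta=\epsilon\cyc_\ell^x$ with $\epsilon$ unramified at $\ell$. Let $p\ne\ell$. If $I_p^s$ fixes a hyperplane of $\Vbar$ pointwise, then it acts unipotently, since it acts with determinant $1$. Its image is then an $\ell$-group, so $\eta$ and $\epsilon$ are trivial on $I_p^s$. Hence the integrand of \eqref{E:cond} for $\Vbar$ is at least twice that for $\epsilon$, and $\cond(\epsilon)^2\mid N$.

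Now let $\eta=\det X$. Lemma~\ref{L:tau}(iii) gives $x\le\dim X$. A root of unity of degree at most $4$ over $\qq$ has order dividing $120$. By Theorem~\ref{T:inertia}(2), the character $\epsilon^{120}$ is therefore unramified at every prime, and so is trivial.
\end{proof}

\section{A finite list containing the nonsurjective primes}\label{S:list}

In this section we recall the first algorithm and prove Theorem~\ref{T:main}(1). For a good prime $p$, let $e=e_p$ be the greatest common divisor of $120$ and the order of $p$ in $(\zz/\Nsq\zz)^\times$. For a monic polynomial $F$, let $F^{(e)}$ be the monic polynomial obtained by raising its roots to the power $e$. Put
\begin{align*}
Q_p(t)&=t^4-(b_p-2p)t^3+p(a_p^2-2b_p+2p)t^2-p^2(b_p-2p)t+p^4,\\
H_{d,p}(t)&=\prod_f\,(t^2-a_p(f)t+p)\in\zz[t],
\end{align*}
where $f$ runs over the newforms of weight $2$ on $\Gamma_0(d)$. Whenever $P_p$ is factored as in \eqref{E:poly} with $m=p$, over $\mathbb{C}$ or over $\Fbar$ with $\ell\neq p$, the roots of $Q_p$ are $pu^{\pm1}$ and $pv^{\pm1}$. Thus $Q_p$ records the action of Frobenius on $W$.

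\begin{algo}[{\cite[Algorithms 3.1, 3.3, 3.6, 3.10, 3.13]{BBK}}]\label{A:one}
Consider the following families of integers $R_p$, each indexed by good primes $p$.
\begin{enumerate}[\upshape (1)]
\item $R_p=P_p^{(e)}(1)$.
\item $R_p=Q_p^{(e)}(1)\,Q_p^{(e)}(p^e)$.
\item For each $d\mid N$ with $d\le\sqrt N$, the family $R_p=\Res(P_p,H_{d,p})$.
\item For each Dirichlet character $\phi$ modulo $N$ of order $2$, the family $R_p=a_p$, restricted to those $p$ with $\phi(p)=-1$ and $a_p\ne0$.
\end{enumerate}
For each family choose a finite set $\mathcal T$ of indices and compute $\gcd_{p\in\mathcal T}(pR_p)$. The list $\Poss(C)$ consists of $2,3,5,7$, the primes dividing $N$, and the primes dividing at least one of these greatest common divisors.
\end{algo}

The sets $\mathcal T$ are arbitrary, except that each must contain some $p$ with $R_p\ne0$. Such a $p$ is sought by trying primes in turn, and termination means that this search succeeds.

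\subsection{Good nonsurjective primes}

\begin{prop}\label{P:dichotomy}
Let $\ell\ge11$ be a good nonsurjective prime. Then either $\Vbar$ is reducible, or case \textup{(b)} of Proposition~\ref{P:proper} holds with $\phi$ a Dirichlet character modulo $N$ of order $2$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{P:proper} to the image of $\rho_{A,\ell}$. Lemma~\ref{L:tau}(i) excludes (c). It also excludes (d), by Lemma~\ref{L:cycles} and the inequality $\ell-1>8$. In case (a), $\Vbar$ is reducible. The same is true in case (b) if $\phi$ is trivial, since an eigenspace of $j$ is then stable. Otherwise write $\phi=\epsilon\cyc_\ell^x$ as in Lemma~\ref{L:char}. Since $\tau$ has nonzero trace, $1=\phi(\tau)=\cyc_\ell(\tau)^x$. Hence $x=0$ and $\phi=\epsilon$.
\end{proof}

We need the following case of the strong form of Serre's modularity conjecture; for the weight, see \cite[Proposition 4]{Se87}.

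\begin{thm}[Khare--Wintenberger \cite{KW}, Kisin \cite{Ki}]\label{T:KW}
Let $\ell\ge5$, and let $X$ be an irreducible two-dimensional representation of $G_\qq$ over $\Fbar$ that is finite flat at $\ell$ and has determinant $\cyc_\ell$. Then $X$ arises from a newform of weight $2$ on $\Gamma_0(d)$ for some $d\mid\cond(X)$.
\end{thm}

\begin{prop}\label{P:contains}
Let $\ell\ge11$ be a good nonsurjective prime. Then in one of the families of Algorithm~\ref{A:one}, $\ell$ divides $R_p$ for every index $p\ne\ell$.
\end{prop}

\begin{proof}
If $\Vbar$ is irreducible, Proposition~\ref{P:dichotomy} supplies a character $\phi$ with $\ell\mid a_p$ whenever $\phi(p)=-1$, so a family of type (4) works. Otherwise let $X\subset\Vbar$ be a nonzero subrepresentation of least dimension. As $X^\perp$ is stable, $\dim X\le2$. By Lemma~\ref{L:char},
\[\det(\Frob_p\mid X)^e=p^{ex}\qquad\text{with }0\le x\le\dim X.\]

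Suppose $X$ is a line, on which $\Frob_p$ acts by $\alpha$. Then one of the roots $\alpha$, $p/\alpha$ of $P_p$ has $e$th power $1$, so family (1) works.

Suppose $X$ is an isotropic plane, on which $\Frob_p$ has eigenvalues $\alpha,\beta$. The eigenvalues on $\Vbar/X\simeq X^\vee\otimes\cyc_\ell$ are $p/\alpha,p/\beta$, so $\alpha\beta$ and $p^2/(\alpha\beta)$ are roots of $Q_p$. One of them has $e$th power $1$ or $p^e$, so family (2) works.

Suppose $X$ is a nondegenerate plane, so that $\Vbar=X\oplus X^\perp$. Both summands are irreducible by the choice of $X$, have determinant $\cyc_\ell$ by the Weil pairing, and are finite flat at the good prime $\ell$. The product of their conductors divides $N$. By Theorem~\ref{T:KW}, one of them arises from a newform $f$ of level $d\mid N$ with $d\le\sqrt N$. Then $t^2-a_p(f)t+p$ divides $P_p$ modulo a prime above $\ell$, so a family of type (3) works.
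\end{proof}

\subsection{Termination}
The hypothesis that $C$ is typical enters only through the next theorem.

\begin{thm}[{Faltings \cite{Fa}; see also \cite[\S5.4]{Za}}]\label{T:faltings}
If $A$ is an abelian variety over a number field $L$ with $\End(A_L)=\zz$, then $A[\ell]$ is an absolutely irreducible $G_L$-module for all but finitely many $\ell$.
\end{thm}

\begin{cor}[Serre]\label{C:serre}
Only finitely many primes are nonsurjective.
\end{cor}

\begin{proof}
Take $L=\qq(\mu_N)$. In both cases of Proposition~\ref{P:dichotomy}, $\Vbar$ is reducible as a $G_L$-module; in the second case this is because $G_L$ commutes with $j$. Now apply Theorem~\ref{T:faltings}.
\end{proof}

\begin{prop}\label{P:terminates}
Each family of Algorithm~\ref{A:one} has infinitely many nonzero terms.
\end{prop}

\begin{proof}
Let $E$ be a number field containing the coefficients of the finitely many newforms that occur in the algorithm. By Corollary~\ref{C:serre}, there is a good surjective prime $q>120$ that splits completely in $E$. Let $g\in\Sp_4(\ff_q)$ be the element of Lemma~\ref{L:realize}, with eigenvalues $\xi^{\pm1},\xi^{\pm q}$ for some $\xi$ of order $q^2+1$. We may take $u=\xi^{q+1}$ and $v=\xi^{q-1}$. Since $120(q+1)<q^2+1$,
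\begin{equation}\label{E:generic}
u^{120}\ne1\qquad\text{and}\qquad v^{120}\ne1.
\end{equation}

Fix $c\in(\zz/N\zz)^\times$, and choose $\sigma\in G_\qq$ acting by $c$ on $\mu_N$ and trivially on $\mu_q$. Then $\rho_{A,q}(\sigma)\in\Sp_4(\ff_q)$. The commutator subgroup of $G_\qq$ fixes $\mu_N$ and maps onto $\Sp_4(\ff_q)$, so we can adjust $\sigma$ to make $\rho_{A,q}(\sigma)=g$. By the Chebotarev density theorem, there are infinitely many good primes $p\equiv c\bmod N$ with $\rho_{A,q}(\Frob_p)$ conjugate to $g$.

For these $p$, the integers $P_p^{(e)}(1)$ and $Q_p^{(e)}(1)$ are nonzero, because the complex roots of $P_p$ and $Q_p$ have absolute values $\sqrt p$ and $p$. By \eqref{E:generic} and \eqref{E:trace}, the integers $Q_p^{(e)}(p^e)$ and $a_p$ are nonzero modulo $q$. Over $\ff_q$, the quartic $P_p$ is irreducible, while $H_{d,p}$ is a product of quadratics because $q$ splits completely in $E$. So their resultant is nonzero too. This settles every family, provided that for type (4) we choose $c$ with $\phi(c)=-1$.
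\end{proof}

\begin{rem}
The corresponding arguments in \cite[Propositions 3.8 and 3.12]{BBK} ask only that $P_p$ be irreducible modulo $q$. We impose \eqref{E:generic} and the splitting condition because an irreducible quartic over $\ff_q$ may have roots of order $5$, and always factors into quadratics over $\ff_{q^2}$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(1)}]
There are finitely many families. By Proposition~\ref{P:terminates}, each search succeeds and each greatest common divisor is nonzero, so the output is finite. It contains the bad primes and the primes up to $7$ by construction. By Proposition~\ref{P:contains}, any other nonsurjective prime divides $pR_p$ for all indices $p$ of some family, and so is also in the output.
\end{proof}

\section{Testing surjectivity at a given prime}\label{S:test}

We now recall the second algorithm and prove Theorem~\ref{T:main}(2). Let $y^2+h(x)y=f(x)$ be an equation for $C$.

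\begin{algo}[{\cite[Algorithm 4.1]{BBK}}]\label{A:two}
Given $B>0$, start from $\Poss(C)$ and make the following deletions.
\begin{enumerate}[\upshape (1)]
\item Delete $2$ if the Galois group of $4f+h^2$ has order $720$.
\item Delete an odd prime $\ell$ if, for each part of Test~\ref{Test}, there is a good prime $p<B$ with $p\ne\ell$ such that $\rho_{A,\ell}(\Frob_p)$ passes that part.
\end{enumerate}
The primes that remain form $\Lik(C;B)$.
\end{algo}

\begin{test}[{\cite[Tests 4.4 and 4.5]{BBK}}]\label{Test}
For $\ell$ odd, the five conditions on $g\in\GSp_4(\ff_\ell)$ are as follows.
\begin{enumerate}[\upshape (i)]
\item The characteristic polynomial of $g$ is irreducible.
\item The characteristic polynomial of $g$ has a simple root in $\ff_\ell$, and $\tr g\ne0$.
\item $\ell\equiv\pm1\bmod8$, or $\iota(g)\notin C_{1920}$.
\item $\ell\equiv\pm1\bmod12$, or $\iota(g)\notin C_{720}$.
\item $\ell\ne7$, or $\iota(g)\notin C_{5040}$.
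\end{enumerate}
For $g=\rho_{A,\ell}(\Frob_p)$, these depend only on $(a_p,b_p,p)$ modulo $\ell$.
\end{test}

\subsection{The group-theoretic criterion}

\begin{prop}\label{P:criterion}
Let $\ell$ be odd, and let $G\subseteq\GSp_4(\ff_\ell)$ have surjective similitude character. Then $G=\GSp_4(\ff_\ell)$ if and only if each part of Test~\ref{Test} is passed by some element of $G$.
\end{prop}

\begin{proof}
Suppose every part is passed, with $g_1$ passing (i) and $g_2$ passing (ii). No eigenvalue of $g_1$ lies in $\ff_{\ell^2}$. It follows that $\tr g_1\ne0$: otherwise its eigenvalues would be $\pm\alpha,\pm m/\alpha$, and each possible value of $\alpha^\ell$ among these gives $\alpha^{\ell^2}=\alpha$. We now exclude the four cases of Proposition~\ref{P:proper}.
\begin{enumerate}[\upshape (a)]
\item The element $g_1$ preserves no nonzero proper subspace of $V$.
\item Both $g_1$ and $g_2$ have nonzero trace, so they commute with $j$. Then $j$ preserves the one-dimensional eigenspace of $g_2$ given by (ii), and so has an eigenvalue in $\ff_\ell$. The corresponding eigenspace of $j$ is a nonzero proper subspace preserved by $g_1$, which is impossible.
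\item For $g_1$ we would have $u,v\in\ff_{\ell^2}$. Since $\tr g_1\neq0$, equation \eqref{E:trace} would give $\beta\in\ff_{\ell^2}$.
\item By Lemma~\ref{L:cycles}, one of (iii)--(v) would fail for all elements of $G$.
\end{enumerate}
Hence $G=\GSp_4(\ff_\ell)$.

For the converse we use Lemma~\ref{L:realize}. It provides an element passing (i), and elements of similitude factor $-1$ with characteristic polynomials
\[(t^2-1)(t^2-t-1)\qquad\text{and}\qquad t^4-t^3+t+1.\]
The first has trace $1$ and the simple root $1$, so it passes (ii). The second has $\iota=(-1,0)$. In the three lists, a pair whose second entry vanishes modulo $\ell$ is $(0,0)$ or $(1,0)$; this includes $(4,3)$ and $(16,6)$ when $\ell=3$. So the second element passes (iii), (iv) and (v).
\end{proof}

\subsection{Justification of the algorithm}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(2)}]
The field $\qq(A[2])$ is the splitting field of $4f+h^2$, and $\GSp_4(\ff_2)$ has order $720$. So $2$ is deleted exactly when it is surjective. By Proposition~\ref{P:criterion}, an odd prime is deleted only if it is surjective. Together with part (1), this shows that every nonsurjective prime is in the output, for any $B$.

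Conversely, let $\ell$ be an odd surjective prime. Each part of Test~\ref{Test} defines a union of conjugacy classes in $\GSp_4(\ff_\ell)$, which is nonempty by Proposition~\ref{P:criterion}. By the Chebotarev density theorem, each part is passed by $\rho_{A,\ell}(\Frob_p)$ for infinitely many good $p\neq\ell$. So $\ell$ is deleted once $B$ is large enough. The initial list is finite, so for all large $B$ every surjective prime in it is deleted.
\end{proof}

\end{document}
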